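\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Herm}{\mathbb{H}_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ntom}{N^{\mathrm{tom}}}
\newcommand{\Nmix}{N^{\mathrm{mix}}}
\newcommand{\PPT}{\mathsf{PPT}}
\newcommand{\SEP}{\mathsf{SEP}}
\newcommand{\LOCC}{\mathsf{LOCC}}

\begin{document}

\begin{center}
{\Large\bf Sample-Optimal Quantum Tomography with PPT Measurements}

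\vspace{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Measurements with positive partial transpose (PPT) are a standard relaxation of
single-copy measurements, and the relaxation is known to give sharp lower
bounds for purity and product testing. We determine whether it does so for
tomography and mixedness testing, and find that it fails for both. We exhibit a
measurement that is PPT across every cut of the copies and learns a
$d$-dimensional state from $O(d^2/\eps^2)$ copies. This is optimal among all
measurements, and a factor of $d$ below the single-copy rate. The measurement
has a stronger property: however the copies are divided between two
laboratories, they can implement it exactly by measuring separately and adding
their outcomes. It also yields a PPT test of mixedness with
$O(d/\eps^2+(d/\eps)^{4/3})$ copies. In the other direction, we show that the
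single-copy rates $d^3/\eps^2$ and $d^{3/2}/\eps^2$ are necessary for all fully
separable measurements, including protocols that return to a copy arbitrarily
often. Finally, we identify the exact asymptotic cost of the PPT constraint at
the maximally mixed state: a factor of two in mean-squared error, in every
dimension.
\end{abstract}

\section{Introduction}

A basic question in quantum statistics is how much entanglement a measurement
needs in order to use its samples efficiently. The two extremes are well
understood. With an arbitrary joint measurement, learning a $d$-dimensional
state to error $\eps$ takes $\Theta(d^2/\eps^2)$ copies~\cite{HHJWY,OW16}, and
testing whether the state is maximally mixed takes $\Theta(d/\eps^2)$
copies~\cite{OW15}. If the copies are measured one after another, the rates
become $\Theta(d^3/\eps^2)$ and $\Theta(d^{3/2}/\eps^2)$, even when each
measurement is chosen adaptively~\cite{KRT,BCL,CHLL,CHLLS}.

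Entanglement theory places several classes between these extremes. A protocol
of local operations and classical communication (LOCC) may measure a copy
weakly, move on, and come back to it. Separable measurements contain all LOCC
protocols, and PPT measurements contain all separable ones. The last class is
the most tractable, because it is defined by semidefinite constraints.
Harrow~\cite{Harrow} used it to prove lower bounds for purity and product
testing. Akresh and Beckey~\cite{AB} recently showed that for these two problems
the relaxation loses nothing: their PPT lower bounds are matched by nonadaptive
single-copy protocols. In a similar vein, Kang, Jeon and Oh~\cite{KJO} showed
that bound entanglement does not provide the exponential advantage in the
learning tasks that they study. On the other hand, PPT measurements can be much
stronger than separable ones at distinguishing two given entangled
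states~\cite{AL}.

This leaves open whether PPT measurements behave like single-copy measurements
or like unrestricted ones in the two central problems, tomography and mixedness
testing. In the first case, one relaxation would account for all of the lower
bounds above. In the second, the advantage of joint measurements would require
no distillable entanglement. We resolve this question.

\subsection{Our contributions}

Table~\ref{tab} summarizes our results. For tomography, PPT measurements are as
efficient as unrestricted ones. For mixedness testing, they are polynomially
better than single-copy measurements at every small accuracy, and they attain
the unrestricted rate when $\eps\le d^{-1/2}$. For larger $\eps$ we do not
determine the exact PPT rate of this testing problem. Separable measurements,
by contrast, give no advantage in either problem.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
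\hline
Measurements & Tomography & Mixedness testing\\
\hline\hline
Adaptive single-copy & $\Theta(d^3/\eps^2)$ \cite{KRT,CHLLS}
  & $\Theta(d^{3/2}/\eps^2)$ \cite{BCL,CHLL}\\
LOCC or separable & $\Theta(d^3/\eps^2)$, Theorem~\ref{thm:sep}
  & $\Theta(d^{3/2}/\eps^2)$, Theorem~\ref{thm:sep}\\
PPT & $\Theta(d^2/\eps^2)$, Corollary~\ref{cor:tom}
  & $O(d/\eps^2+(d/\eps)^{4/3})$, Corollary~\ref{cor:mix}\\
Unrestricted & $\Theta(d^2/\eps^2)$ \cite{HHJWY,OW16}
  & $\Theta(d/\eps^2)$ \cite{OW15}\\
\hline
\end{tabular}
\caption{Copy complexity at trace-norm accuracy $\eps$.}
\label{tab}
\end{table}

Our upper bounds, in Section~\ref{sec:upper}, use the pretty good measurement
for a Wishart prior. Pretty good measurements were introduced to tomography by
Haah et al.~\cite{HHJWY}. Up to a radial randomization, ours has the outcome law
of the algorithm of Pelecanos, Spilecki, Tang and Wright~\cite{PSTW}, who apply
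Hayashi's pure-state measurement~\cite{Hayashi} to a random purification. Its
statistical efficiency is therefore known in essence. Our contribution is the
observation that its operator-valued Laplace transform is a tensor product over
the copies. As a result, the measurement is a convolution of smaller
measurements across every cut at once.

Section~\ref{sec:sep} contains the lower bounds for separable measurements. Gill
and Massar~\cite{GM} bounded the Fisher information of this class, and our
tomography bound adapts the posterior anti-concentration argument
of~\cite{CHLLS}. The testing bound of~\cite{CHLL} rests on a martingale indexed
by the copies. A general LOCC protocol has no such ordering, and we replace the
martingale by an algebraic identity. In Section~\ref{sec:cr} we prove a
Cram\'er--Rao inequality for PPT measurements, which shows that our construction
has the best possible leading constant at the maximally mixed state.

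\paragraph{Notation:} We write $\|\cdot\|_1$, $\fro{\cdot}$ and $\op{\cdot}$ for
the trace, Frobenius and operator norms, and $\langle A,B\rangle=\tr(A^*B)$. The
real Euclidean space of traceless Hermitian matrices is $\Herm$. The fidelity of
two states is $F(\rho,\omega)=\|\sqrt\rho\sqrt\omega\|_1^2$. For
$J\subseteq[n]$, the operator $X^{\Gamma_J}$ is the transpose of $X$ on the
tensor factors in $J$. The symbols $\lesssim$ and $\asymp$ hide universal
constants, and logarithms are natural. Throughout, $d\ge2$.

\section{Background and problem formulation}

We first define the classes of measurements, and then the copy complexities that
we compare.

\subsection{Classes of measurements}

A measurement on $n$ copies is a positive operator-valued measure (POVM) $M$ on
$(\C^d)^{\otimes n}$. When the state is $\rho$, its outcome falls in a set $E$
with probability $\tr(M(E)\rho^{\otimes n})$.

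\begin{definition}
A measurement is \emph{separable} if every $M(E)$ is a nonnegative combination
of products $\psi_1\otimes\cdots\otimes\psi_n$ of rank-one projectors. It is
\emph{PPT} if $M(E)^{\Gamma_J}\succeq0$ for every $E$ and every
$J\subseteq[n]$.
\end{definition}

Treating each copy as a party, we have the standard inclusions
$\LOCC\subseteq\SEP\subseteq\PPT$, and adaptive single-copy protocols belong to
$\LOCC$; see~\cite{CLMOW}. Our upper bounds hold in a class much smaller than
$\PPT$.

\begin{definition}
A measurement is \emph{$k$-splittable} if, for every partition of the copies
into $k$ possibly empty groups, it can be implemented exactly as follows: the
groups measure their own copies, using shared randomness but no communication,
and a classical function is applied to the $k$ outcomes and the shared
randomness.
\end{definition}

A $2$-splittable measurement is PPT, since transposing the POVM of one group
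produces another POVM. The class of $k$-splittable measurements is closed under
tensor products, mixtures, classical post-processing, and the application of a
channel to each copy beforehand.

The order of the quantifiers matters. For a \emph{fixed} cut, two laboratories
can of course run an optimal algorithm on the larger share of the copies. The
definition asks for a single POVM that has a local implementation for all $2^n$
cuts.

\subsection{Constrained copy complexities}

In \emph{tomography}, the outcome is a Hermitian matrix $\widehat\rho$ that must
satisfy $\|\widehat\rho-\rho\|_1\le\eps$. In \emph{mixedness testing}, the
outcome must distinguish $\rho=I/d$ from $\|\rho-I/d\|_1\ge\eps$. For a class
$\mathsf C$, we let $\Ntom_{\mathsf C}(d,\eps)$ and $\Nmix_{\mathsf C}(d,\eps)$
be the least $n$ for which some measurement in $\mathsf C$ solves the
corresponding problem with probability at least $2/3$ for every admissible
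$\rho$. Our interest is in $\eps\in(0,1]$.

\section{Upper bounds by convolution: the Wishart measurement}
\label{sec:upper}

We begin with the construction and its splitting property, then give two
applications, and finally state the identity on which all three rest.

\subsection{A measurement that splits across every cut}

Fix an integer $r\ge d$. Let $\nu_r$ be the law of $\sigma=GG^*$, where
$G\in\C^{d\times r}$ has independent standard complex Gaussian entries. Since
$\sigma\succ0$ almost surely, the operator
$Z=\int\sigma^{\otimes n}\,\nu_r(d\sigma)$ is positive definite. The
\emph{Wishart measurement} is the POVM
\begin{equation}\label{eq:povm}
M_{n,r}(d\sigma)=Z^{-1/2}\,\sigma^{\otimes n}\,Z^{-1/2}\;\nu_r(d\sigma),
\end{equation}
whose outcome is a positive definite $d\times d$ matrix. For $n=0$ it is the
scalar measure $\nu_r$.

\begin{proposition}[Splitting]\label{prop:split}
Partition the copies into groups of sizes $n_1,\dots,n_k$, and measure group $j$
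with $M_{n_j,r_j}$, where $r_j\ge d$. Then the POVM that reports the sum of the
$k$ outcomes is exactly $M_{n,\,r_1+\cdots+r_k}$. In particular, $M_{n,kd}$ is
$k$-splittable, and $M_{n,2d}$ is PPT.
\end{proposition}

\paragraph{Remarks:} This is an identity between operators, and so it holds on
entangled inputs as well. Every effect of $M_{n,2d}$ is separable across every
cut. Hence no criterion for bipartite entanglement, applied to the cuts one at a
time, can distinguish this measurement from a separable one.

\subsection{Some applications of the splitting property}

\subsubsection{Tomography}

Our first application shows that the splitting property costs only a constant
factor in tomography.

\begin{corollary}\label{cor:tom}
Let $\sigma$ be the outcome of $M_{n,kd}$, and set
$\widehat\rho=\sigma/\tr\sigma$. For every state $\rho$ and all
$\gamma,\delta\in(0,1]$,
\[
n\ge\frac{3\,(kd^2+\log(1/\delta))}{\gamma}
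\quad\text{implies}\quad
\P\big(F(\rho,\widehat\rho)<1-\gamma\big)\le\delta .
\]
Consequently $\Ntom_{\PPT}(d,\eps)\asymp d^2/\eps^2$ for all $\eps$ below a
universal constant.
\end{corollary}
\noindent See Appendix~\ref{app:tom} for the proof.

Single-copy protocols need order $d^3/\eps^2$ copies. The PPT relaxation thus
misses the entire factor of $d$ that separates them from unrestricted
measurements. The same is true of any relaxation that inspects only partitions
of the copies into a bounded number of groups.

\subsubsection{Mixedness testing}

For testing, we first reduce the dimension by a random unitary and a partial
trace, a device also used in distributed certification~\cite{DSW}. We then
estimate the squared Frobenius distance to the maximally mixed state from two
independent outcomes.

\begin{corollary}\label{cor:mix}
For all $\eps\in(0,1]$, a $2$-splittable measurement solves mixedness testing
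with $O(d/\eps^2+(d/\eps)^{4/3})$ copies. In particular,
\[
\Nmix_{\PPT}(d,\eps)\lesssim\frac{d}{\eps^2}+\Big(\frac d\eps\Big)^{4/3}.
\]
\end{corollary}
\noindent We prove this claim in Appendix~\ref{app:mix}.

The first term dominates when $\eps\le d^{-1/2}$, and the bound then matches the
unrestricted lower bound of~\cite{OW15}. At every accuracy, the bound is smaller
than the single-copy rate $d^{3/2}/\eps^2$ by a factor of order at least
$d^{1/6}$.

\subsection{The Laplace transform of the Wishart measurement}

The preceding results all follow from one formula.

\begin{theorem}\label{thm:laplace}
For all integers $n\ge0$ and $r\ge d$, and every Hermitian $\Theta\succ-I$,
\begin{equation}\label{eq:laplace}
\int e^{-\tr(\Theta\sigma)}\,M_{n,r}(d\sigma)
=\det(I+\Theta)^{-r}\,\big[(I+\Theta)^{-1}\big]^{\otimes n}.
\end{equation}
\end{theorem}
\noindent Appendix~\ref{app:laplace} gives the proof, along with that of
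Proposition~\ref{prop:split}.

\paragraph{Remarks:} The right-hand side of~\eqref{eq:laplace} is multiplicative
in the pair $(n,r)$. This is an operator-valued counterpart of the classical
additivity of noncentral Wishart laws~\cite{Muirhead}. The formula also gives
the moments of the outcome. For Hermitian $O$ and small $t$, taking the trace
against $\rho^{\otimes n}$ yields
\[
\log\E_\rho\,e^{t\tr(O\sigma)}
=-r\log\det(I-tO)+n\log\tr\big(\rho\,(I-tO)^{-1}\big).
\]
Expanding to second order in $t$, we find
\begin{equation}\label{eq:moments}
\E_\rho\,\sigma=n\rho+rI,\qquad
\var_\rho\big(\tr(O\sigma)\big)
=2n\tr(\rho O^2)-n\big(\tr(\rho O)\big)^2+r\tr(O^2).
\end{equation}

\section{Lower bounds by likelihood comparison: separable measurements}
\label{sec:sep}

We now show that the gain in Section~\ref{sec:upper} is unavailable to separable
measurements, and hence to any amount of classical interaction.

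\begin{theorem}\label{thm:sep}
There are universal constants $c,\eps_0>0$ and $d_0$ such that, for all
$d\ge d_0$ and $\eps\le\eps_0$,
\[
\Ntom_{\SEP}(d,\eps)\ge c\,\frac{d^3}{\eps^2}
\qquad\text{and}\qquad
\Nmix_{\SEP}(d,\eps)\ge c\,\frac{d^{3/2}}{\eps^2}.
\]
\end{theorem}
\noindent See Appendix~\ref{app:sep} for the proof.

\paragraph{Remarks:} Both bounds are attained by nonadaptive single-copy
measurements~\cite{KRT,BCL}, so they determine the rates for $\LOCC$ and $\SEP$.
Together with Corollary~\ref{cor:tom}, the theorem shows that a sample-optimal
measurement must be entangled, although it need not be entangled across any one
cut. Operators that are separable across every cut without being fully separable
are known from unextendible product bases~\cite{UPB}. Here they account for the
whole factor of $d$ gained by joint measurements in tomography.

\section{Sharp constants: a Cram\'er--Rao bound for PPT measurements}
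\label{sec:cr}

Finally, we ask whether the PPT constraint has any cost at all. Call a Hermitian
estimator $\widehat\rho$ of unit trace \emph{locally unbiased} if it has finite
second moments and
$\E_{I/d+B}\,\widehat\rho=I/d+B+o(\fro B)$ as $B\to0$ in $\Herm$.

\begin{theorem}\label{thm:cr}
For every $n\ge1$, every locally unbiased estimator based on a PPT measurement
of $n$ copies satisfies
\begin{equation}\label{eq:cr}
\E_{I/d}\,\fro{\widehat\rho-I/d}^2\ge\frac{2(d^2-1)}{nd}.
\end{equation}
Conversely, a $2$-splittable measurement yields an estimator that is unbiased at
every state and whose risk at $I/d$ is $1+d^2/n$ times the right-hand side.
\end{theorem}
\noindent We provide the proof in Appendix~\ref{app:cr}.

\paragraph{Remarks:} The quantum Cram\'er--Rao bound~\cite{Helstrom} for this
risk is $(d^2-1)/(nd)$. For separable measurements, the Gill--Massar
inequality~\cite{GM} raises it by the factor $d+1$. Theorem~\ref{thm:cr} shows
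that the exact asymptotic factor for PPT measurements is $2$. The proof uses a
different partial transpose for each vector of a product basis. It can be viewed
as a many-copy analogue of Nagaoka's inequality for two noncommuting
observables~\cite{Nagaoka}.

\section{Conclusions}

For tomography and mixedness testing, the single-copy rates are a consequence of
full separability, and they cannot be recovered from positivity under partial
transposition. The reason is the product formula~\eqref{eq:laplace}, which gives
one sample-optimal measurement a local implementation across every cut. The
tightness of the PPT relaxation for purity and product testing is therefore
particular to those problems.

Two questions remain. For $\eps\gg d^{-1/2}$, our results place the PPT
complexity of mixedness testing between $d/\eps^2$ and $(d/\eps)^{4/3}$, and we
do not know the correct order. In addition, our construction requires each group
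to use $r\ge d$, so it does not benefit from low rank. It would be interesting
to know whether PPT measurements attain the optimal rate for states of every
rank.

\begin{thebibliography}{99}\small
\bibitem{AB} O.~Akresh and J.~Beckey. Tight bounds for purity and product
testing from partial transposition. arXiv:2608.27217, 2026.
\bibitem{AL} G.~Aubrun and C.~Lancien. Locally restricted measurements on a
multipartite quantum system: data hiding is generic. \emph{Quantum Inf.
Comput.}, 15, 2015.
\bibitem{UPB} C.~Bennett, D.~DiVincenzo, T.~Mor, P.~Shor, J.~Smolin and
B.~Terhal. Unextendible product bases and bound entanglement. \emph{Phys. Rev.
Lett.}, 82, 1999.
\bibitem{BCL} S.~Bubeck, S.~Chen and J.~Li. Entanglement is necessary for
optimal quantum property testing. In \emph{FOCS}, 2020.
\bibitem{CHLL} S.~Chen, B.~Huang, J.~Li and A.~Liu. Tight bounds for quantum
state certification with incoherent measurements. In \emph{FOCS}, 2022.
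\bibitem{CHLLS} S.~Chen, B.~Huang, J.~Li, A.~Liu and M.~Sellke. When does
adaptivity help for quantum state learning? In \emph{FOCS}, 2023.
\bibitem{CLMOW} E.~Chitambar, D.~Leung, L.~Man\v{c}inska, M.~Ozols and
A.~Winter. Everything you always wanted to know about LOCC (but were afraid to
ask). \emph{Comm. Math. Phys.}, 328, 2014.
\bibitem{DSW} M.~Doosti, R.~Sweke and C.~Wadhwa. Distributed quantum property
testing with communication constraints. arXiv:2604.05962, 2026.
\bibitem{GM} R.~Gill and S.~Massar. State estimation for large ensembles.
\emph{Phys. Rev. A}, 61, 2000.
\bibitem{HHJWY} J.~Haah, A.~Harrow, Z.~Ji, X.~Wu and N.~Yu. Sample-optimal
tomography of quantum states. \emph{IEEE Trans. Inform. Theory}, 63, 2017.
\bibitem{Harrow} A.~Harrow. Approximate orthogonality of permutation operators,
with application to quantum information. arXiv:2309.00715, 2023.
\bibitem{Hayashi} M.~Hayashi. Asymptotic estimation theory for a
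finite-dimensional pure state model. \emph{J. Phys. A}, 31, 1998.
\bibitem{Helstrom} C.~Helstrom. \emph{Quantum Detection and Estimation Theory}.
Academic Press, 1976.
\bibitem{KJO} H.~Kang, S.~Jeon and C.~Oh. Bound entanglement is insufficient for
an exponential quantum learning advantage. arXiv:2607.19017, 2026.
\bibitem{KRT} R.~Kueng, H.~Rauhut and U.~Terstiege. Low rank matrix recovery
from rank one measurements. \emph{Appl. Comput. Harmon. Anal.}, 42, 2017.
\bibitem{Meckes} E.~Meckes. \emph{The Random Matrix Theory of the Classical
Compact Groups}. Cambridge University Press, 2019.
\bibitem{Muirhead} R.~Muirhead. \emph{Aspects of Multivariate Statistical
Theory}. Wiley, 1982.
\bibitem{Nagaoka} H.~Nagaoka. A generalization of the simultaneous
diagonalization of Hermitian matrices and its relation to quantum estimation
theory. \emph{Trans. Japan Soc. Ind. Appl. Math.}, 1, 1991.
\bibitem{OW15} R.~O'Donnell and J.~Wright. Quantum spectrum testing. In
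\emph{STOC}, 2015.
\bibitem{OW16} R.~O'Donnell and J.~Wright. Efficient quantum tomography. In
\emph{STOC}, 2016.
\bibitem{PSTW} A.~Pelecanos, J.~Spilecki, E.~Tang and J.~Wright. Mixed state
tomography reduces to pure state tomography. arXiv preprint, 2025.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:laplace} and Proposition~\ref{prop:split}}
\label{app:laplace}

\paragraph{The Laplace transform:} Since $\nu_r$ is invariant under unitary
conjugation, $Z$ commutes with $U^{\otimes n}$ for every unitary $U$. For
Hermitian $B$, the entire function $t\mapsto[Z,(e^{tB})^{\otimes n}]$ therefore
vanishes on the imaginary axis, and hence everywhere. Thus $Z$ commutes with
$A^{\otimes n}$ for every $A\succ0$.

Set $C=(I+\Theta)^{-1}$. The density of $G$ is $\pi^{-dr}e^{-\tr(GG^*)}$.
Multiplying it by $e^{-\tr(\Theta GG^*)}$ gives $\det(C)^r$ times the density of
$C^{1/2}G$. In other words,
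\begin{equation}\label{eq:tilt}
\E\big[e^{-\tr(\Theta GG^*)}f(G)\big]=\det(C)^r\,\E\,f(C^{1/2}G).
\end{equation}
We apply this with $f(G)=(GG^*)^{\otimes n}$. The left-hand side
of~\eqref{eq:laplace} then equals
\[
\det(C)^r\,Z^{-1/2}\,(C^{1/2})^{\otimes n}\,Z\,(C^{1/2})^{\otimes n}\,Z^{-1/2}
=\det(C)^r\,C^{\otimes n},
\]
which proves the theorem.

\paragraph{Splitting:} By the theorem, the POVM that reports
$\sigma_1+\cdots+\sigma_k$ has Laplace transform
\[
\bigotimes_{j=1}^k\det(C)^{r_j}\,C^{\otimes n_j}
=\det(C)^{r_1+\cdots+r_k}\,C^{\otimes n}.
\]
Every tensor factor carries the same matrix $C$, so this expression does not
depend on which copies belong to which group. It is the Laplace transform of
$M_{n,r_1+\cdots+r_k}$. For each vector $v$, the two scalar measures
$\langle v|M(\cdot)|v\rangle$ thus have equal and finite Laplace transforms in a
neighborhood of $\Theta=0$, so they coincide. By polarization, the two POVMs are
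equal. \qed

\section{Proofs of the upper bounds}

\subsection{Proof of Corollary~\ref{cor:tom}}
\label{app:tom}

Let $r=kd$, and write $\rho=\Psi\Psi^*$ with $\Psi\in\C^{d\times r}$, so that
$\fro\Psi=1$. Let $\widetilde G$ have density $|\langle\Psi,G\rangle|^{2n}/n!$
with respect to the law of $G$. A centered circular complex Gaussian of variance
$v$ has $2n$th absolute moment $n!\,v^n$. Hence this is a probability density,
and identity~\eqref{eq:tilt} gives
\[
\E\,e^{-\tr(\Theta\widetilde G\widetilde G^*)}
=\det(C)^r\,\frac{\E\,|\langle C^{1/2}\Psi,G\rangle|^{2n}}{n!}
=\det(C)^r\,\big(\tr(\rho C)\big)^n .
\]
By Theorem~\ref{thm:laplace}, the outcome $\sigma$ has the law of
$\widetilde G\widetilde G^*$.

The change of density affects only the coordinate of $G$ along $\Psi$. Therefore
$X=|\langle\Psi,\widetilde G\rangle|^2$ and $Y=\fro{\widetilde G}^2-X$ are
independent Gamma variables, with unit scale and shapes $n+1$ and $dr-1$. The
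unit vectors $\Psi$ and $\widetilde G/\fro{\widetilde G}$ purify $\rho$ and
$\widehat\rho$. Uhlmann's theorem then gives $F(\rho,\widehat\rho)\ge X/(X+Y)$,
and so
\[
\P\big(F(\rho,\widehat\rho)<1-\gamma\big)\le\P(Y>\gamma X)
\le\E\,e^{(Y-\gamma X)/2}
=2^{dr-1}(1+\gamma/2)^{-(n+1)}\le e^{kd^2-n\gamma/3}.
\]
This proves the first claim. For the second, take $k=2$, $\delta=1/3$ and
$\gamma=\eps^2/4$, and use Proposition~\ref{prop:split} together with the
inequality $\|\widehat\rho-\rho\|_1\le2\sqrt{1-F(\rho,\widehat\rho)}$. The
matching lower bound $\Omega(d^2/\eps^2)$ holds for all
measurements~\cite{HHJWY}. \qed

\subsection{Proof of Corollary~\ref{cor:mix}}
\label{app:mix}

We first give a test in the Frobenius norm, and then reduce to it.

\begin{lemma}\label{lem:fro}
Let $K=10^4$, $m\ge2$ and $n\ge m^2$. There is a $2$-splittable measurement on
$2n$ copies of a state $\omega$ on $\C^m$ that distinguishes $\omega=I/m$ from
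$\fro{\omega-I/m}^2\ge K/n$ with error probability at most $1/8$.
\end{lemma}

\begin{proof}
Measure two batches of $n$ copies with $M_{n,2m}$, and let $X_1,X_2$ be the
traceless parts of $\sigma_1/n,\sigma_2/n$. The test rejects $\omega=I/m$ when
$Q=\langle X_1,X_2\rangle\ge K/(2n)$.

Write $\Delta=\omega-I/m$ and $\eta=\fro\Delta$. By~\eqref{eq:moments}, each
$X_j$ has mean $\Delta$, and its covariance operator $\Sigma$ on $\Herm$ has
norm $\lambda\le2\op\omega/n+2m/n^2$. Since $\op\omega\le1/m+\eta$ and
$n\ge m^2$, we have
\[
m\lambda\le\frac4n+\frac{2\eta}{\sqrt n}.
\]
By independence, $\E Q=\eta^2$ and
\[
\var(Q)=2\langle\Delta,\Sigma\Delta\rangle+\tr(\Sigma^2)
\le m\lambda\,\eta^2+(m\lambda)^2 .
\]
If $\eta=0$, Chebyshev's inequality bounds the error by $64/K^2$. If
$\eta^2\ge K/n$, then $m\lambda\le3\eta^2/\sqrt K$, and the error is at most
$\P(Q<\eta^2/2)\le4(3/\sqrt K+9/K)\le1/8$.
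\end{proof}

\paragraph{Reducing the dimension:} Let $p\in[d,2d)$ be a power of two. Apply to
each copy the channel $\rho\mapsto\rho'=\frac dp\rho\oplus\frac1pI_{p-d}$, and
set $\Delta=\rho'-I/p$. Then $\Delta=0$ under the null hypothesis. Under the
alternative, $\|\Delta\|_1\ge\eps/2$, so that $\fro\Delta^2\ge\eps^2/(4p)$.

Let $C_0\ge2$ be a large universal constant. Let $m$ be the smaller of $p$ and
the least power of two that is at least $C_0(p/\eps)^{2/3}$. Draw one Haar
unitary $U$ on $\C^p=\C^m\otimes\C^{p/m}$, and map each copy to
$\omega=\tr_2(U\rho'U^*)$, where $\tr_2$ is the trace over the second factor.
Under the null, $\omega=I/m$. We claim that under the alternative,
\begin{equation}\label{eq:reduce}
\fro{\omega-I/m}^2\ge\frac{m\eps^2}{22p^2}
\quad\text{with probability at least }0.95 .
\end{equation}

This is immediate if $m=p$. Otherwise $p\ge4$, and we set
$f(U)=\fro{\tr_2(U\Delta U^*)}$. The covariance of $U\Delta U^*$ on $\Herm$ is
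$\fro\Delta^2/(p^2-1)$ times the identity, by Schur's lemma. Summing over the
matrices $O\otimes I$, with $O$ in an orthonormal basis of the traceless
Hermitian $m\times m$ matrices, we obtain
\[
\E f^2=\frac{m^2-1}{p^2-1}\cdot\frac pm\,\fro\Delta^2\ge\frac{3m}{4p}\fro\Delta^2 .
\]
Since $\fro{\tr_2X}\le\sqrt{p/m}\,\fro X$, the function $f$ is Lipschitz in the
Frobenius norm with constant $L=2\sqrt{p/m}\,\fro\Delta$. An $L$-Lipschitz
function of a Haar unitary on $\C^p$ satisfies
$\P(|f-\E f|\ge t)\le2e^{-(p-2)t^2/(24L^2)}$~\cite[Theorem 5.17]{Meckes}. Hence
\[
\var(f)\lesssim\frac{L^2}{p}\lesssim\frac{p}{m^2}\,\E f^2\le\frac{\E f^2}{C_0^2}.
\]
Choose $C_0$ so that $\var(f)\le\E f^2/100$. Chebyshev's inequality then gives
$f^2\ge\frac14\E f^2$ with probability at least $0.95$, which
implies~\eqref{eq:reduce}.

\paragraph{Completing the proof:} Apply Lemma~\ref{lem:fro} to $\omega$ with
$n=\lceil\max\{m^2,\,22Kp^2/(m\eps^2)\}\rceil$. The total error is at most
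$1/8+0.05<1/3$. Our choice of $m$ ensures that
\[
m^2\lesssim(d/\eps)^{4/3}
\qquad\text{and}\qquad
\frac{p^2}{m\eps^2}\lesssim\frac{d}{\eps^2}+(d/\eps)^{4/3}.
\]
The preprocessing consists of single-copy channels chosen by shared randomness,
so the whole measurement is $2$-splittable. \qed

\section{Proof of Theorem~\ref{thm:sep}}
\label{app:sep}

Both bounds use the states $\rho_H=(I+H)/d$ with $H\in\Herm$. In this appendix,
$G$ denotes a standard Gaussian vector in $\Herm$, and
\[
\tau=\frac{24\eps}{\sqrt d},\qquad
\mathcal K=\big\{G:\op G\le3\sqrt d,\ \fro G\ge d/2\big\}.
\]
The set $\mathcal K$ is symmetric under $G\mapsto-G$. The matrix $G$ is the
traceless part of a GUE matrix, so $\E\op G\le2\sqrt d+1$, and $\fro G^2$ is
chi-squared with $d^2-1$ degrees of freedom. Gaussian concentration gives
$\P(\mathcal K)\ge1-1/d$ for $d\ge d_0$. On $\mathcal K$ we have
$\|G\|_1\ge\fro G^2/\op G\ge d^{3/2}/12$, and therefore
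\begin{equation}\label{eq:K}
\op{\tau G}\le72\eps\qquad\text{and}\qquad\|\tau G\|_1\ge2\eps d .
\end{equation}

For a rank-one projector $\psi$, write $a=\psi-I/d$. Then $\fro a^2=1-1/d$ and
$\tr(\psi\rho_H)=(1+\langle H,a\rangle)/d$, with
$|\langle H,a\rangle|\le\op H$. Conditionally on $\mathcal K$, the variable
$g=\langle G,a\rangle$ is symmetric. Dividing its unconditional moments by
$\P(\mathcal K)$ gives
\begin{equation}\label{eq:g}
\E[g^2\mid\mathcal K]\le1\qquad\text{and}\qquad\E[g^4\mid\mathcal K]\le3 .
\end{equation}

\subsection{Mixedness testing}

Write each of the two effects of a separable test as a finite nonnegative
combination of products $\psi_1\otimes\cdots\otimes\psi_n$. Treating each term
as a separate outcome gives a finer measurement, and it suffices to analyze that
one. Let $\P_0$ be the law of its outcome under $I/d$. We regard the projectors
$\psi_i$ as random variables, and put
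\[
a_i=\psi_i-I/d,\qquad S=\sum_ia_i,\qquad S_i=S-a_i,\qquad
T=\sum_{i\ne j}\langle a_i,a_j\rangle .
\]

\begin{lemma}\label{lem:moments}
We have $\E_0\fro S^2\le n$, $\E_0\langle S_i,a_i\rangle^2\le n/d$ for each $i$,
and $\E_0T^2\le4n^2/d$.
\end{lemma}

\begin{proof}
Because the effects sum to the identity,
$\E_0[\psi_1\otimes\cdots\otimes\psi_n]=(I/d)^{\otimes n}$. Consequently, an
expression that is affine in each $a_i$ separately has expectation equal to its
value at $a_1=\cdots=a_n=0$. In particular $\E_0T=0$, and the first bound
follows from $\fro S^2=n(1-1/d)+T$.

Since $S_i$ is traceless and $\psi_i$ is a state,
\[
\langle S_i,a_i\rangle^2=\big(\tr(S_i\psi_i)\big)^2\le\tr(S_i^2\psi_i).
\]
Now $\psi_j^2=\psi_j$ implies that $a_j^2=(1-\frac2d)a_j+\frac{d-1}{d^2}I$.
Substituting this identity for the diagonal terms of $S_i^2$ makes
$\tr(S_i^2\psi_i)$ affine in each $a_j$. Its expectation is therefore
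$(n-1)(d-1)/d^2\le n/d$.

For an unordered pair $e=\{i,j\}$, write $t_e=\langle a_i,a_j\rangle$, so that
$T=2\sum_et_e$. If $e$ and $e'$ are disjoint, then $\E_0[t_et_{e'}]=0$. The
remaining terms of $T^2$ satisfy
\[
\sum_{e\cap e'\neq\emptyset}t_et_{e'}
=\sum_i\langle S_i,a_i\rangle^2-\sum_et_e^2 ,
\]
and so the third bound follows from the second.
\end{proof}

\paragraph{Constructing the alternative:} Let
$\mathcal A=\{H\in\Herm:\op H\le1/2,\ \|H\|_1\ge\eps d\}$. Every $\rho_H$ with
$H\in\mathcal A$ is an admissible alternative. Draw $H$ as $\tau G$ conditioned
on $\mathcal A$, and let $\P_1$ be the resulting law of the outcome. Its
likelihood ratio with respect to $\P_0$ satisfies
\[
L\ge\E_G\Big[\mathbf 1_{\mathcal A}(\tau G)\prod_i\big(1+\langle\tau G,a_i\rangle\big)\Big].
\]

\paragraph{Bounding the likelihood ratio:} Fix an outcome for which
$\tau^2\fro S\le\eps$, and make the change of variables $G\mapsto G+\tau S$. The
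argument $\tau G$ becomes $\tau G+\tau^2S$. By~\eqref{eq:K}, this matrix lies in
$\mathcal A$ whenever $G\in\mathcal K$, provided that $73\eps\le1/2$. Define
\[
g_i=\langle G,a_i\rangle,\qquad\theta_i=\tau^2\langle S,a_i\rangle,\qquad
h_i=\tau g_i+\theta_i .
\]
The change of variables contributes the factor
\[
\exp\Big(-\tau\langle G,S\rangle-\frac{\tau^2}{2}\fro S^2\Big)
=\exp\Big(\frac{\tau^2}{2}\fro S^2-\sum_ih_i\Big).
\]
Restricting to $\mathcal K$ and applying Jensen's inequality, we obtain
\[
L\ge\P(\mathcal K)\exp\Big(\frac{\tau^2}{2}\fro S^2
+\sum_i\E\big[\log(1+h_i)-h_i\mid\mathcal K\big]\Big).
\]

On $\mathcal K$ we have $|h_i|\le1/2$, and hence
$\log(1+h_i)-h_i\ge-h_i^2/2+h_i^3/3-h_i^4/2$. The symmetry of $g_i$, the
bounds~\eqref{eq:g} and $|\theta_i|\le1$ give
\[
\E[h_i^2\mid\mathcal K]\le\tau^2+\theta_i^2,\qquad
\E[h_i^3\mid\mathcal K]\ge-\tfrac32\tau^4-\tfrac52\theta_i^2,\qquad
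\E[h_i^4\mid\mathcal K]\le24\tau^4+8\theta_i^2 .
\]
Each summand is thus at least $-\tau^2/2-13(\tau^4+\theta_i^2)$. Since
$\fro S^2-n=T-n/d$, we conclude that
\begin{equation}\label{eq:L}
L\ge\Big(1-\frac1d\Big)e^{-\Lambda},\qquad\text{where}\quad
\Lambda=\frac{\tau^2}{2}\Big(|T|+\frac nd\Big)+13\sum_i(\tau^4+\theta_i^2).
\end{equation}

\paragraph{Bounding the total variation:} Set $u=n\tau^2/\sqrt d$. We may assume
that $u\le1$, as otherwise the theorem holds already. For $\eps\le1/24$ we have
$n\tau^4\le u$. Lemma~\ref{lem:moments} and the bound
$\theta_i^2\le2\tau^4(1+\langle S_i,a_i\rangle^2)$ then give
\[
\frac{\tau^2}{2}\E_0|T|\le u,\qquad
\sum_i\E_0\theta_i^2\le2u+2u^2\le4u,\qquad
\P_0\big(\tau^2\fro S>\eps\big)\le\frac{n\tau^4}{\eps^2}\le576u .
\]
Hence $\E_0\Lambda\le67u$, and~\eqref{eq:L} yields
\[
\|\P_0-\P_1\|_{\mathrm{TV}}=\E_0(1-L)_+\le\frac1d+643u .
\]
A successful test requires this distance to be at least $1/3$. For $d\ge6$ it
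follows that $u$ is bounded below by a universal constant, that is,
$n\gtrsim d^{3/2}/\eps^2$. \qed

\subsection{Tomography}

Let $\mathcal B=\{H\in\Herm:\op H\le1/2\}$, and let $\Delta$ be distributed as
$\tau G$ conditioned on $G\in\mathcal K$. We first show that every separable
operator $X$ and every $H\in\mathcal B$ satisfy
\begin{equation}\label{eq:smooth}
\tr\big(X\rho_H^{\otimes n}\big)\le
e^{8n\tau^2}\,\E_\Delta\tr\big(X\rho_{H+\Delta}^{\otimes n}\big).
\end{equation}
By linearity we may take $X=\psi_1\otimes\cdots\otimes\psi_n$. The ratio of the
second trace to the first is then $\prod_i(1+x_i)$, where
$x_i=\langle\Delta,a_i\rangle/(1+\langle H,a_i\rangle)$. For $\eps\le1/288$,
inequalities~\eqref{eq:K} and~\eqref{eq:g} give $|x_i|\le1/2$, $\E x_i=0$ and
$\E x_i^2\le4\tau^2$. The claim follows from $\log(1+x)\ge x-x^2$ and Jensen's
inequality.

Next we bound a small-ball probability. For any Hermitian $Y$, symmetry and the
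triangle inequality give $\E\|G-Y\|_1\ge\E\|G\|_1\ge d^{3/2}/16$. The trace norm
is $\sqrt d$-Lipschitz with respect to the Frobenius norm, and
$\eps d=\tau d^{3/2}/24$. Gaussian concentration, together with
$\P(\mathcal K)\ge1/2$, therefore yields
\begin{equation}\label{eq:ball}
\sup_Y\P\big(\|\Delta-Y\|_1\le\eps d\big)\le2e^{-c_1d^2},
\qquad c_1=\frac{1}{2\cdot48^2}.
\end{equation}

Now suppose that a separable measurement $M$ solves tomography. Write its
outcome as $\widehat\rho=(I+\widehat H)/d$, and let
$E_H=\{\|\widehat H-H\|_1\le\eps d\}$. We apply~\eqref{eq:smooth} with
$X=M(E_H)$, average over $H$ uniform in $\mathcal B$, and substitute
$H'=H+\Delta$. The matrix $H'$ lies in $\mathcal B'=(1+144\eps)\mathcal B$, so
\[
\frac23\le\frac{e^{8n\tau^2}}{\vol(\mathcal B)}\int_{\mathcal B'}
\E_{\rho_{H'}}\Big[\P_\Delta\big(\|\widehat H-H'+\Delta\|_1\le\eps d\big)\Big]\,dH'
\le2\exp\big(8n\tau^2+144\eps d^2-c_1d^2\big),
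\]
where the last step uses~\eqref{eq:ball}. Choose $\eps_0\le c_1/288$ and $d_0$
large enough. Then $n\tau^2\gtrsim d^2$, that is, $n\gtrsim d^3/\eps^2$. \qed

\section{Proof of Theorem~\ref{thm:cr}}
\label{app:cr}

\paragraph{Lower bound:} Fix an orthonormal basis $|1\rangle,\dots,|d\rangle$
and take partial transposes in this basis. The PPT property does not depend on
this choice. Define
\[
\xi=\langle2|\widehat\rho|1\rangle,\qquad Y=\int\xi\,dM,\qquad
R=\int|\xi|^2\,dM .
\]
For each $J$, the measure $M^{\Gamma_J}$ is a POVM. Expanding the positive
operator
$\int(\xi I-Y^{\Gamma_J})^*\,dM^{\Gamma_J}\,(\xi I-Y^{\Gamma_J})$ shows that
\begin{equation}\label{eq:schwarz}
R^{\Gamma_J}\succeq(Y^{\Gamma_J})^*\,Y^{\Gamma_J}.
\end{equation}

For $i\in[n]$ and $t\in[d]^{[n]\setminus\{i\}}$, let
$y_{i,t}=\langle t,1|Y|t,2\rangle$, where the displayed digit occupies position
$i$. Given $s\in[d]^n$, choose the cut $J=\{i:s_i=1\}$, and consider the vector
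$Y^{\Gamma_J}|s\rangle$. Write $s_{-i}$ for $s$ with position $i$ removed.
\begin{itemize}
\item If $s_i=2$, then $i\notin J$, and the coordinate of this vector at
$(s_{-i},1)$ equals $y_{i,s_{-i}}$.
\item If $s_i=1$, then $i\in J$. The transpose exchanges the two digits in
position $i$, so the coordinate at $(s_{-i},2)$ again equals $y_{i,s_{-i}}$.
\end{itemize}
These coordinates are distinct for distinct $i$, and partial transposition
preserves diagonal entries. Thus~\eqref{eq:schwarz} gives
$\langle s|R|s\rangle\ge\sum_{i:s_i\in\{1,2\}}|y_{i,s_{-i}}|^2$. When we sum
over $s$, each pair $(i,t)$ appears twice, and so
\[
\E_{I/d}|\xi|^2=d^{-n}\tr R\ge2d^{-n}\sum_{i,t}|y_{i,t}|^2 .
\]

By local unbiasedness, the derivative of $\tr(Y\rho^{\otimes n})$ at $I/d$ in
the direction $B\in\Herm$ is $\langle2|B|1\rangle$. Both sides extend
complex-linearly to $B=|2\rangle\langle1|$, for which the identity reads
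$d^{-(n-1)}\sum_{i,t}y_{i,t}=1$. There are $nd^{n-1}$ pairs $(i,t)$, so the
Cauchy--Schwarz inequality gives $\sum_{i,t}|y_{i,t}|^2\ge d^{n-1}/n$. Therefore
\[
\E_{I/d}\,\big|\langle2|(\widehat\rho-I/d)|1\rangle\big|^2\ge\frac{2}{nd}
\]
in every orthonormal basis. For $B\in\Herm$, the average of
$|\langle2|B|1\rangle|^2$ over a Haar-random basis is $\fro B^2/(d^2-1)$.
Averaging the last display over the basis proves~\eqref{eq:cr}.

\paragraph{Upper bound:} Let $\sigma$ be the outcome of $M_{n,2d}$, and let
$\widehat\rho$ be $I/d$ plus the traceless part of $\sigma/n$.
By~\eqref{eq:moments}, this estimator is unbiased at every state. At $\rho=I/d$,
its variance along each unit vector of $\Herm$ is $\frac{2}{nd}+\frac{2d}{n^2}$.
Summing over the $d^2-1$ directions gives the stated risk. \qed

\end{document}
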